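# Hermitian forms and the map from topological surgery to analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zenobi's theorem that the surgery exact sequence of a topological manifold of odd dimension $n\ge5$ maps, integrally, to the analytic surgery sequence of Higson and Roe. The $\varrho$ class of a homotopy equivalence is defined as the signature of an explicit Hermitian form. The delocalized index theorem then follows from Stokes' formula and Witt cancellation. The even dimensional case is deduced after inverting $2$.

## 1. Introduction

Let $N$ be a closed connected oriented topological manifold of dimension $n\ge5$, with fundamental group $\Gamma$ and universal covering $\widetilde N$. Except in the last section, $n=2k-1$ is odd.

For smooth manifolds, Higson and Roe [HR1, HR2, HR3] mapped the surgery sequence to a sequence of K-groups of coarse C\*-algebras. Piazza and Schick [PS] obtained such a map by index theory, building on Hilsum–Skandalis [HS] and Wahl [Wa2]. Using Sullivan's Lipschitz structures and Teleman's signature operator, Zenobi [Z, Theorem 4.1] extended their work to topological manifolds. He obtained a commutative diagram

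$$
\begin{array}{ccccccc}
L_{n+1}(\mathbb Z\Gamma)&\to&\mathcal S^{TOP}(N)&\to&\mathcal N^{TOP}(N)&\to&L_n(\mathbb Z\Gamma)\\
\downarrow{\scriptstyle\mathrm{Ind}_\Gamma}&&\downarrow{\scriptstyle\varrho}&&\downarrow{\scriptstyle\beta}&&\downarrow{\scriptstyle\mathrm{Ind}_\Gamma}\\
K_{n+1}(C^*_r\Gamma)&\xrightarrow{\iota_*}&K_{n+1}(D^*(\widetilde N)^\Gamma)&\to&K_n(N)&\to&K_n(C^*_r\Gamma).
\end{array}\tag{1.1}
$$

Weinberger, Xie and Yu [WXY], and then Jiang and Liu [JL], gave other proofs, which also show that $\varrho$ is additive. They use localization algebras and a controlled description of the structure group. For a homotopy theoretic comparison of the assembly maps, see [LNS].

The hard points are the well-definedness of $\varrho$ and the first square. In [Z] they rest on the Hilsum–Skandalis perturbation for cylindrical ends, Bunke's relative index theorem, Wahl's vanishing theorem and the delocalized Atiyah–Patodi–Singer theorem. We use none of these.

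Our argument starts from two observations about the intersection form on the $L^2$ forms of degree $k$ on a $2k$-manifold.

- Its signature in $K_0(D^*(\widetilde N)^\Gamma)$ is zero, because the Hodge star is local.
- By Stokes' formula, its restriction to exact forms is the form $\int\bar\alpha\wedge d\alpha$ of the boundary, which is the essential part of the odd signature operator.

After adding finitely many simplicial variables, the second observation becomes the identity (3.3). Witt cancellation turns that identity into the required index theorem.

The view of $\int\bar\alpha\wedge d\alpha$ as a form with a signature is due to Atiyah, Patodi and Singer [APS]. The simplicial terms come from Ranicki's instant surgery obstruction [R]. Our perturbation is an algebraic surgery, in his sense, on the graph of $f^*$, whose isotropy is also the starting point of [HS]. Gluing along a homotopy equivalence is taken from [HR3].

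As in the earlier proofs, constructing the vertical maps is part of the work. Our $\beta$ is the map of [Z]. Our $\mathrm{Ind}_\Gamma$ is the classical signature used in [HR3], in place of Wahl's index theoretic version. Our $\varrho$ comes, as in [Z], from a compact perturbation of the signature operator of $M\sqcup-N$, but the perturbation is a different one. We do not prove that these last two maps equal their counterparts in [Z]; see [LXY] for a comparison of earlier definitions. Like [Z], we treat the top row as a sequence of sets.

## 2. Lipschitz manifolds and the signature operator

We begin with the results that we take from the literature.

**Theorem 2.1.**

(a) [Su, TV] A closed topological manifold of dimension $\ge5$ has a Lipschitz structure. On a compact manifold of dimension $\ge6$, any Lipschitz structure of the boundary extends to the manifold.

(b) [KS, FQ] These manifolds have handle decompositions relative to the boundary.

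From now on a manifold $X$ is compact, oriented and Lipschitz, of dimension $m=2k-1$ or $2k$, with a Lipschitz Riemannian metric. It has a collar $\partial X\times[0,1]$, with coordinate $t$, on which the metric is a product and all maps are independent of $t$. Every space comes with a map to $N$, and a tilde denotes the pull-back of $\widetilde N$.

Let $\Omega^p(X)$ be the space of $L^2$ forms of degree $p$ on $\widetilde X$. Let $E^p(X)$ consist of those whose weak differential is $L^2$, with the graph norm. Let $E^p_0(X)\subset E^p(X)$ be the closure of the forms vanishing near the boundary. Inner products are antilinear in the first variable, and for forms of complementary degrees we put

$$(\alpha,\alpha')_X=(-1)^m\,i^{k^2}\int_{\widetilde X}\bar\alpha\wedge\alpha'.\tag{2.1}$$

**Theorem 2.2** (Teleman [T], Hilsum [H1, H2]). If $Z$ is closed, then $d^*=\pm*d*$, and $B=d+d^*$ is self-adjoint on $\Omega^*(Z)$. Its resolvent is locally compact, and $e^{isB}$ has propagation at most $|s|$.

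If $\dim Z=n$, put $\tau=\pm i^{k+p(p+1)}*$ on $p$-forms. Choose the sign so that $(\alpha,\alpha')_Z=\langle\alpha,\tau\alpha'\rangle$ for $\alpha$ of degree $k-1$. Then $\tau$ is a self-adjoint involution and $d^*=\tau d\tau$.

The signature operator is $D_Z=\tau d+d\tau$. As in [Z], it consists of two copies of the operator of [APS]. The image of its class $[D_Z]$ in $K_n(N)$ is an oriented bordism invariant [H2, RW]. We shall mostly use the self-adjoint operator

$$A=\tau d\quad\text{on }\Omega^{k-1}(Z),\qquad\text{and}\qquad\Lambda=(1+A^2)^{1/2}.$$

Call $\lambda\in E^p(X)$ *collared* if, near the boundary, it is the pull-back of a form $\partial\lambda\in E^p(\partial X)$.

**Lemma 2.3.** Let $\dim X=2k$. Collared forms are dense in $E^p(X)$. For collared $\lambda,\omega$ of degrees $k-1,k$,

$$(d\lambda,\omega)_X+(\partial\lambda,\partial\omega)_{\partial X}=(-1)^k(\lambda,d\omega)_X.\tag{2.2}$$

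*Proof.* It suffices to approximate a form $a(t)+dt\wedge b(t)$ supported in the collar. After applying a spectral cutoff of the Laplacian of $\partial\widetilde X$, we may assume that $d$ is bounded in the boundary directions. Then $a$ is $H^1$ in $t$ and $b$ is $L^2$. Approximate $a$ by functions constant near $0$, and $b$ by functions vanishing near $0$. Formula (2.2) is Stokes' formula with the signs of (2.1). ∎

### 2.1 Coarse operators

A *module* is a separable Hilbert space with covariant representations of $C_0(\widetilde N)$ and $\Gamma$. Let $\mathcal D$ be the C\*-category of norm limits of equivariant pseudolocal operators of finite propagation between modules. Let $\mathcal C$ be the ideal obtained from locally compact operators. On an ample module these give $D^*(\widetilde N)^\Gamma$ and $C^*(\widetilde N)^\Gamma$.

Call a closed subspace of a module *admissible* if its projection lies in $\mathcal D$. The kernel and range of an operator in $\mathcal D$ with closed range are admissible. After adding an ample module, an admissible subspace defines a class in $K_0(D^*(\widetilde N)^\Gamma)$. **A whole module $H$ has class zero**, because $H\oplus H^\infty\cong H^\infty$.

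**Lemma 2.4.** Let $h$ be a bounded continuous function from $\mathbb R$ to a Hilbert space $\mathcal H$. Suppose that $h(x+y)-h(x)\to0$ as $|x|\to\infty$, for every $y$.

(a) The operator $h(B)\colon\Omega^*(Z)\to\Omega^*(Z)\otimes\mathcal H$ lies in $\mathcal D$.

(b) We have $A\Lambda^{-1}\in\mathcal D$, and $h(A)\in\mathcal D$ if $h$ is even.

(c) The space $E^p(X)$, identified with the graph of $d$, is admissible.

*Proof.* (a) This is the usual argument for chopping functions [HR0]. If $h$ vanishes at infinity, Theorem 2.2 gives $h(B)\in\mathcal C$. In general, let $\kappa$ be a Schwartz function of integral one with $\hat\kappa$ supported in a small interval around $0$. Then $(h*\kappa)(B)$ has small propagation, and $h-h*\kappa$ vanishes at infinity. So, modulo $\mathcal C$, the operator $h(B)$ has arbitrarily small propagation. Hence $\varphi\,h(B)\psi$ is compact when $\varphi,\psi$ have disjoint supports, one of them compact. By Kasparov's lemma [HR0, §5.4], $h(B)$ is pseudolocal, and (a) follows.

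(b) For $\delta>0$, the operator $d(\delta+B^2)^{-1/2}$ is the degree one part of $B(\delta+B^2)^{-1/2}$, so it lies in $\mathcal D$. On $(k-1)$-forms we have $A\Lambda^{-1}=\tau d(1+B^2)^{-1/2}$ and, with convergence in norm,

$$h(A)=h(0)+\lim_{\delta\to0}\,(h(B)-h(0))\,d^*d(\delta+B^2)^{-1}.$$

(c) If $X$ is closed, the entries of the graph projection are polynomials in $(1+B^2)^{-1/2}$, $d(1+B^2)^{-1/2}$ and their adjoints. Otherwise, $E^p(X)$ is the reflection invariant part of $E^p$ of the double. ∎

### 2.2 Whitney forms and higher signatures

For a finite simplicial complex $\Sigma'$ over $N$, let $C^p(\Sigma')$ be the module of $\ell^2$ cochains on $\widetilde\Sigma'$. For a subcomplex $\Sigma$, write

$$C^p(\Sigma')=C^p(\Sigma',\Sigma)\oplus C^p(\Sigma).$$

Let $g\colon(X,\partial X)\to(\Sigma',\Sigma)$ be a Lipschitz map over $N$. Pulling back Whitney's elementary forms [Wh] gives a chain map

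$$w\colon C^*(\Sigma')\to E^*(X).$$

It lies in $\mathcal C$, and $wc$ is collared with boundary value $w(c|_\Sigma)$. Define its transpose by $\langle w^\dagger\lambda,b\rangle=(\lambda,wb)_X$ for $b\in C^*(\Sigma',\Sigma)$. Up to signs, $w^\dagger$ intertwines $d$ and $d^*$. Cohomology is always unreduced.

**Lemma 2.5.**

(a) If $\dim\Sigma'\le m$ and $\dim\Sigma<m$, then $(wc,wc')_X$ is obtained by integrating the product of the Whitney forms over the simplicial chain representing $g_*[X]$.

(b) If $g$ induces an isomorphism on the cohomology of the pairs with coefficients in $\ell^2\Gamma$, then
$$w\colon C^*(\Sigma',\Sigma)\to E^*_0(X)\quad\text{and}\quad w^\dagger\colon E^*(X)\to C^{m-*}(\Sigma',\Sigma)$$
are quasi-isomorphisms.

*Proof.* (a) Apply the area formula. The preimage of the $(m-1)$-skeleton contributes nothing. Over each open $m$-simplex, the degree of $g$ is the coefficient of that simplex in $g_*[X]$.

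(b) The complex $E^*_0(X)$ consists of the sections of a fine resolution of the local system $\ell^2\Gamma$ on the interior of $X$, extended by zero. Fineness comes from Lipschitz partitions of unity. Exactness is the $L^2$ Poincaré lemma on a ball, or on a half ball by odd reflection. Its homotopy operator is bounded, so Hilbert space coefficients are allowed.

Whitney forms compute simplicial cohomology, and pull-back by $g$ is a map of resolutions. Hence $w$ induces $g^*$, and its cone is acyclic. By the closed range theorem, the adjoint of an acyclic complex of closed operators is acyclic. The Hodge star identifies this adjoint with the cone of $w^\dagger$, up to signs and a shift. ∎

An oriented finite Poincaré complex $Y$ of dimension $m$ over $N$ has a Mishchenko signature $\operatorname{Sign}(Y)\in K_m(C^*_r\Gamma)$. The same construction gives a homomorphism $\operatorname{Sign}\colon L_m(\mathbb Z\Gamma)\to K_m(C^*_r\Gamma)$ [M, HR1]. For $m=2k$, it sends a form $\phi$ to the positive part minus the negative part of $i^{k^2}\phi$. By acyclic carriers, the product of Whitney forms may be used as the cup product in computing $\operatorname{Sign}(Y)$.

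**Theorem 2.6.**

(a) [R, I, Proposition 4.3] Let $Y$ be simplicial, $m=2k$, and let $\phi$ be its Hermitian cup product pairing. Then the form
$$\phi(c,c)+2\operatorname{Re}\langle\xi,dc\rangle\quad\text{on }C^k(Y)\oplus C^{k+1}(Y)$$
has closed range, and its positive part minus its negative part is $\operatorname{Sign}(Y)$.

(b) [R, II] Let $F\colon W\to W'$ be a degree one normal map over $N$ which is a homotopy equivalence on the possibly empty boundaries. Its surgery obstruction satisfies
$$\operatorname{Sign}\sigma(F)=\operatorname{Sign}(W\cup_{\partial F}-W').$$

(c) [HR1, HR2] Consider odd dimensional Hilbert–Poincaré complexes for which the resolvent of $d+d^*$ lies in $\mathcal C$, while its bounded transform and the duality operator lie in $\mathcal D$. They have signatures in $K_1(C^*_r\Gamma)$, invariant under pairing-preserving quasi-isomorphisms in $\mathcal D$. For $C^*(Y)$ the signature is $\operatorname{Sign}(Y)$.

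For the de Rham complex of a closed manifold $Z$, the signature in (c) is by definition the class of a Cayley transform of one of the two copies in $D_Z$. We fix the sign of $\operatorname{Sign}$ in odd dimensions so that this class is the index of that copy.

## 3. The $\varrho$ classes

### 3.1 Witt cancellation

A *form* on an admissible space $H$ is a self-adjoint $Q\in\mathcal D$. We write $Q(x,y)=\langle x,Qy\rangle$ and $Q(x)=Q(x,x)$. The symbol $\perp$ refers to $Q$.

Call $Q$ *regular* if it has closed range. Its positive and negative spectral projections then lie in $\mathcal D$, and we put

$$\operatorname{sgn}Q=[P_+]-[P_-]\in K_0(D^*(\widetilde N)^\Gamma).$$

This class is additive, and it vanishes if $Q$ anticommutes with a unitary in $\mathcal D$.

**Lemma 3.1.** Let $Q$ be a regular form on $H$, let $T\colon H'\to H$ lie in $\mathcal D$, and put $V=TH'+\ker Q$. Assume one of the following:

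(a) $V$ is closed and $V^\perp\subset V$;

(b) $V$ is dense and $T^*QT$ is regular.

Then $T^*QT$ is regular and $\operatorname{sgn}T^*QT=\operatorname{sgn}Q$.

*Proof.* Dividing by $\ker Q$, we may assume that $Q$ is invertible.

Suppose first that $V=H$. Discarding $\ker T$, we may assume that $T=u|T|$ is invertible. The invertible forms $|T|^su^*Qu|T|^s$, for $0\le s\le1$, prove the claim.

In case (b), $T^*$ is injective, so $\ker T=\ker T^*QT$. On the orthogonal complement of this kernel, $T^*QT$ is bounded below, and hence so is $T$. Thus $V=H$.

In case (a), replacing $T$ by $|Q|^{1/2}T$ and $Q$ by $Q|Q|^{-1}$, we may assume $Q^2=1$. Put $U=V^\perp=Q(H\ominus V)$. We have orthogonal decompositions into admissible subspaces

$$V=V_0\oplus U,\qquad H=V_0\oplus U\oplus QU.$$

The operator $Q$ exchanges $U$ and $QU$, and so preserves $V_0$. Hence $\operatorname{sgn}Q=\operatorname{sgn}Q|_{V_0}$, and the restriction of the form to $V$ is $Q|_{V_0}\oplus0$. Apply the first case to $T\colon H'\to V$. ∎

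### 3.2 The perturbed signature operator

Let $f\colon M\to N$ be an orientation preserving homotopy equivalence, and put $Z=M\sqcup-N$. A *model* of $f$ consists of:

- a Lipschitz structure and a metric on $Z$;
- a finite simplicial complex $\Sigma$ of dimension $n$ and a homotopy equivalence $r\colon\Sigma\to N$;
- a Lipschitz map $g\colon Z\to\Sigma$ with $rg\simeq f\sqcup\mathrm{id}$.

Models exist by Theorem 2.1 and Lipschitz approximation. We regard $Z$ as a space over $N$ through $rg$.

On $H=\Omega^{k-1}(Z)\oplus C^k(\Sigma)\oplus C^{k+1}(\Sigma)$, consider

$$q(\alpha,c,\mu)=(\alpha,d\alpha)_Z+2\operatorname{Re}\big[(\alpha,wc)_Z+\langle\mu,dc\rangle\big].\tag{3.1}$$

This is the form of the self-adjoint operator

$$A_f=\begin{pmatrix}\tau d&\tau w&0\\ w^\dagger&0&d^*\\0&d&0\end{pmatrix}=A+C_f,$$

where $A$ is extended by zero and $C_f\in\mathcal C$. Its bounded version is

$$Q_f=\Lambda^{-1/2}A_f\Lambda^{-1/2}=A\Lambda^{-1}+\Lambda^{-1/2}C_f\Lambda^{-1/2}\in\mathcal D.$$

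**Proposition 3.2.** The form $Q_f$ is regular.

*Proof.* Consider

$$C^*(\Sigma)\xrightarrow{\,w\,}E^*(M)\oplus E^*(N)\xrightarrow{\,w^\dagger\,}C^{n-*}(\Sigma).$$

Since $g_*[Z]=0$, Lemma 2.5(a) gives $w^\dagger w=0$. By Lemma 2.5(b), both components of $w$ and both components of $w^\dagger$ are quasi-isomorphisms. So, on cohomology, $w$ is injective and $w^\dagger$ is surjective. The image of $w$ and the kernel of $w^\dagger$ are graphs over the cohomology of $M$, one contained in the other, and therefore they coincide.

It follows that the total complex, with terms $C^{p+1}(\Sigma)\oplus E^p(Z)\oplus C^{n+1-p}(\Sigma)$, is acyclic. Up to $\tau$ and the order and signs of the summands, its differential in degree $k-1$ is $A_f$. The range of $A_f$ is thus the kernel of a closed operator, and is closed.

Let $H_s$ be the Hilbert scale of $\Lambda$. We must show that $A_fH_{1/2}$ is closed in $H_{-1/2}$. For $y\in H_{-1/2}$ put $x=(A+i)^{-1}y$, so that $y=A_fx+(i-C_f)x$. Then $y\in A_fH_{1/2}$ if and only if $(i-C_f)x$ belongs to $A_fH_{1/2}\cap H_0=A_fH_1$. This is a closed condition on $y$. ∎

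**Definition 3.3.** We put $\varrho(f)=\operatorname{sgn}Q_f\in K_0(D^*(\widetilde N)^\Gamma)$.

Reversing the orientation of $Z$ and replacing $\mu$ by $-\mu$ changes $q$ into $-q$. In particular $\varrho(\mathrm{id})=0$, for a model that is the same on both copies of $N$.

### 3.3 Manifolds with boundary

**Theorem 3.4.** Let $W$ be an oriented topological cobordism from $M_0$ to $M_1$. Let $F\colon W\to N\times[0,1]$ restrict to orientation preserving homotopy equivalences $f_j\colon M_j\to N\times\{j\}$, and put $Y=W\cup_{\partial F}-(N\times[0,1])$. Then, for any models of $f_0$ and $f_1$,

$$\varrho(f_1)-\varrho(f_0)=\iota_*\operatorname{Sign}(Y).$$

*Proof.* **Step 1: a finite model of $Y$.** Put $X=W\sqcup-(N\times[0,1])$, so that $\partial X=Z_1\sqcup-Z_0$. Extend the Lipschitz structures and metrics of the two models to $X$.

The space $Y$ is obtained from $X$ by gluing each $Z_j$ to a copy of $N$ along $f_j\sqcup\mathrm{id}$. Up to homotopy equivalence over $N$, we may glue $Z_j$ to $\Sigma_j$ along $g_j$ instead. By Theorem 2.1(b), the result is equivalent, relative to $\Sigma=\Sigma_0\sqcup\Sigma_1$, to a finite simplicial complex $\Sigma'\supset\Sigma$ of dimension $2k$.

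We obtain a map $\Sigma'\to N$ extending the $r_j$, and a map $g\colon X\to\Sigma'$ extending the $g_j$, which we may take Lipschitz. Regard $X$ as a space over $N$ through their composite. The chain $g_*[X]$ is the fundamental cycle of $\Sigma'$. By excision, $g$ induces an isomorphism on relative cohomology. So both parts of Lemma 2.5 apply.

Let $q$ be the form (3.1) for $\partial X\to\Sigma$, and let $Q_\partial$ be its bounded version. Then $Q_\partial$ is regular, and

$$\operatorname{sgn}Q_\partial=\varrho(f_1)-\varrho(f_0).$$

**Step 2: Stokes' formula.** On $\Omega^k(X)\oplus C^k(\Sigma')\oplus C^{k+1}(\Sigma')$ consider

$$Q(\omega,c,\xi)=-(\omega,\omega)_X+(wc,wc)_X+2\operatorname{Re}\langle\xi,dc\rangle.$$

The first term is given by a pointwise involution. Its eigenspaces are modules, so its signature is zero. The remaining terms are the form of Theorem 2.6(a). Thus $Q$ is regular and

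$$\operatorname{sgn}Q=\iota_*\operatorname{Sign}(Y).$$

Define $\pi\colon E^{k-1}(X)\to C^{k+1}(\Sigma')$ by $\langle\pi\lambda,b\rangle=(-1)^k(\lambda,wb)_X$. For collared $\lambda$, formula (2.2) gives

$$
\begin{aligned}
(d\lambda,d\lambda)_X&=-(\partial\lambda,d\,\partial\lambda)_{\partial X},\\
(d\lambda,wc)_X&=\langle\pi\lambda,dc\rangle-(\partial\lambda,w(c|_\Sigma))_{\partial X}.
\end{aligned}\tag{3.2}
$$

On $E^{k-1}(X)\oplus C^k(\Sigma')\oplus C^{k+1}(\Sigma)$ define

$$T(\lambda,c,\mu)=(d\lambda+wc,\ c,\ \pi\lambda+\mu).$$

This operator lies in $\mathcal D$. Expanding and using (3.2), we find, for collared $\lambda$,

$$Q\big(T(\lambda,c,\mu)\big)=q(\partial\lambda,\,c|_\Sigma,\,\mu).\tag{3.3}$$

It remains to show that $Q'=T^*QT$ has the same signature as both $Q$ and $Q_\partial$.

**Step 3: comparison with $Q$.** Let $V$ be the closed subspace of triples $(\omega,c,\xi)$ such that

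$$d(\omega-wc)=0,\qquad(\omega-wc,wb)_X=\langle\xi,db\rangle\quad\text{for all }b\in C^k(\Sigma',\Sigma).\tag{3.4}$$

By (3.2) and density, $\operatorname{im}T\subset V$.

Next, $(\operatorname{im}T)^\perp\subset V$. Indeed, orthogonality to $T(0,b,0)$ is the second condition in (3.4). If $\lambda$ vanishes near the boundary, orthogonality to $T(\lambda,0,0)$ reads $(d\lambda,\omega-wc)_X=0$, by (3.2). This is the first condition. In particular $\ker Q\subset V$ and $V^\perp\subset V$.

Finally, let $(\omega,c,\xi)\in V$. The conditions (3.4) say that $\omega-wc$ and the relative part of $\xi$ form a cocycle in the cone of $w^\dagger$. This cone is acyclic by Lemma 2.5(b). So there are $\lambda\in E^{k-1}(X)$ and $\eta\in C^{k+2}(\Sigma',\Sigma)$ with

$$\omega-wc=d\lambda,\qquad\mu:=\xi-\pi\lambda-d^*\eta\in C^{k+1}(\Sigma).$$

Then $(\omega,c,\xi)=T(\lambda,c,\mu)+(0,0,d^*\eta)$, and the last term lies in $\ker Q$.

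Thus $V=\operatorname{im}T+\ker Q$. By Lemma 3.1(a), $Q'$ is regular and $\operatorname{sgn}Q'=\operatorname{sgn}Q$.

**Step 4: comparison with $Q_\partial$.** Choose a smooth function $v$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For $a\in\Omega^{k-1}(\partial X)$, define a form supported in the collar by

$$ea=v(t\Lambda)\Lambda^{-1/2}a.$$

We check that $e$ lies in $\mathcal D$ as a map to $E^{k-1}(X)$. For $u=v$ or $v'$, let $h_u(x)\in L^2[0,1]$ be the function $t\mapsto s^{1/2}u(st)$, where $s=(1+x^2)^{1/2}$. Dilations act unitarily and strongly continuously on $L^2(0,\infty)$, so $h_u$ satisfies the hypothesis of Lemma 2.4. The claim follows from

$$ea=h_v(A)\Lambda^{-1}a,\qquad d(ea)=\tau\,h_v(A)A\Lambda^{-1}a+dt\wedge h_{v'}(A)a.$$

Put $S(a,c,\mu)=(ea,c,\mu)$, where $c\in C^k(\Sigma)$ is extended by zero. If $a$ has bounded spectral support for $A$, then $ea$ is collared with boundary value $\Lambda^{-1/2}a$. Hence (3.3) and continuity give

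$$S^*Q'S=Q_\partial.$$

By (3.3) and polarization, a collared triple with $\partial\lambda=0$, $c|_\Sigma=0$ and $\mu=0$ is $Q'$-orthogonal to all collared triples. By Lemma 2.3 it lies in $\ker Q'$. So $\operatorname{im}S+\ker Q'$ contains every collared triple for which $\partial\lambda$ has bounded spectral support.

These triples are dense. Indeed, given a collared $\lambda$, let $\alpha_j$ be spectral cutoffs of $\partial\lambda$; then $\lambda+v(t)(\alpha_j-\partial\lambda)\to\lambda$. Lemma 3.1(b) now gives $\operatorname{sgn}Q_\partial=\operatorname{sgn}Q'$. ∎

**Corollary 3.5.** The class $\varrho(f)$ is independent of the model, and $\varrho$ is well defined on $\mathcal S^{TOP}(N)$.

*Proof.* If $F$ is a homotopy equivalence from an $h$-cobordism, it is a normal map with $\sigma(F)=0$. So $\operatorname{Sign}(Y)=0$ by Theorem 2.6(b). This includes $F=f\times\mathrm{id}$ with different models at the two ends. ∎

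## 4. Surgery and analysis in odd dimensions

The other vertical maps in (1.1) are as follows.

- For a normal map $f\colon M\to N$, put $\beta(f)=f_*[D_M]-[D_N]$. This is well defined by bordism invariance.
- Put $\mathrm{Ind}_\Gamma=\operatorname{Sign}$ on $L_{n+1}(\mathbb Z\Gamma)$ and $\mathrm{Ind}_\Gamma=2\operatorname{Sign}$ on $L_n(\mathbb Z\Gamma)$. The factor $2$ accounts for the two copies in $D_M$.

**Theorem 4.1.** Let $N$ be a closed connected oriented topological manifold of odd dimension $n\ge5$. Then (1.1) is a commutative diagram with exact rows. If $u\colon N\to B\Gamma$ is the classifying map, the same holds with bottom row

$$K_{n+1}(C^*_r\Gamma)\to K_{n+1}(D^*_\Gamma)\to K_n(B\Gamma)\to K_n(C^*_r\Gamma)$$

and with $\varrho_\Gamma=u_*\varrho$ and $\beta_\Gamma=u_*\beta$.

*Proof.* Exactness of the rows is classical [W, KS, HR3]. The universal diagram follows from (1.1) by naturality of the analytic sequence. We check the three squares of (1.1).

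**Third square.** Let $f\colon M\to N$ be a normal map. Choose a Lipschitz homotopy equivalence from $M$ to a finite simplicial complex of dimension $n$. By Lemma 2.5, its Whitney map is a pairing-preserving quasi-isomorphism. By Theorem 2.6(c), the index of $D_M$ is therefore $2\operatorname{Sign}(M)$, and likewise for $N$. By Theorem 2.6(b), the image of $\beta(f)$ is

$$2\operatorname{Sign}(M)-2\operatorname{Sign}(N)=\mathrm{Ind}_\Gamma\,\sigma(f).$$

**Second square.** We work modulo $\mathcal C$, where $Q_f=A\Lambda^{-1}$. Under Paschke duality, $\beta(f)$ is the class of the positive projection of the involution $G=D_Z(1+D_Z^2)^{-1/2}$.

The operator $G$ preserves the parity of the degree and commutes with $\tau$, which reverses it. Let $G_0$ be its restriction to degrees congruent to $k-1$ modulo $2$. Since a whole module has class zero,

$$\beta(f)=2[P_+(G_0)]=[P_+(G_0)]-[P_-(G_0)]=\operatorname{sgn}G_0.$$

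Write $G_0=A\Lambda^{-1}+G'$. The two summands have product zero, because $d^2=0$. Now $\tau d$ sends degree $p$ to $2k-2-p$, and $d\tau$ sends it to $2k-p$. So $G'$ exchanges the degrees below $k$ with those above $k$, and $\operatorname{sgn}G'=0$. Thus $\beta(f)=\operatorname{sgn}(A\Lambda^{-1})$, which is the image of $\varrho(f)$.

**First square.** Let $a\in L_{n+1}(\mathbb Z\Gamma)$ and $[f_0]\in\mathcal S^{TOP}(N)$. By definition of the action, $a\cdot[f_0]=[f_1]$, where $f_1$ is the other end of a normal cobordism $F$ from $f_0$ with $\sigma(F)=a$. Theorems 3.4 and 2.6(b) give

$$\varrho(a\cdot[f_0])-\varrho([f_0])=\iota_*\mathrm{Ind}_\Gamma(a).\qquad∎$$

## 5. Surgery and analysis in even dimensions

**Corollary 5.1.** If $n\ge6$ is even, there are commutative diagrams as in Theorem 4.1, with the bottom rows tensored with $\mathbb Z[\frac12]$ and with $\beta(f)=f_*[D_M]-[D_N]$.

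*Proof.* Product with $S^1$ maps the surgery sequence of $N$ to that of $N\times S^1$, to which Theorem 4.1 applies. On the analytic side, forget the $\mathbb Z$-action on $\widetilde N\times\mathbb R$ and take the Mayer–Vietoris boundary maps for the two half spaces [Si]. With suitable signs, this gives a map $\delta$ from the analytic sequence of $N\times S^1$ to that of $N$, lowering degrees by one.

Define the vertical maps for $N$ by taking the product with $S^1$, applying the vertical maps for $N\times S^1$, and then applying $\frac12\delta$. The resulting diagram commutes, and $u_*$ gives its universal version.

For a product metric, $D_{M\times S^1}$ is two copies of the product of $D_M$ with the Dirac operator of the circle [Wa1, §6.1]. Hence $\delta[D_{M\times S^1}]=2[D_M]$, which identifies $\beta$. ∎
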